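\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\LC}{LC}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Ramified two-dimensional local Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a two-dimensional local field whose last residue field has characteristic $p$. We classify the irreducible actions of $GL_N(K)$ on $2$-vector spaces that have a character. From this we obtain the local correspondence proposed by Kapranov, between $n$-dimensional representations of the Weil group and $2$-representations of $GL_{2n}(K)$, for all irreducible representations of dimension prime to $p$ and for all semisimple representations of dimension $n<p$. Wild ramification is allowed. The characters on the two sides are related by a non-abelian reciprocity law, and the condition $n<p$ is sharp for this class of actions. For arbitrary representations of the Weil group we prove a reciprocity law with virtual $2$-representations.
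\end{abstract}

\section{Introduction}
M.~Kapranov suggested in~\cite{K} that a Langlands correspondence should exist in dimension two, with categories in place of representation spaces. Let $K$ be a two-dimensional local field\footnote{That is, $K$ is complete for a discrete valuation, and its residue field is a non-archimedean local field with finite residue field of characteristic $p$. We put no condition on the characteristic of $K$.}. In the form given to the proposal by A.N.~Parshin~\cite{P1}, the $n$-dimensional representations of the Galois group of $K$ should correspond to irreducible $2$-representations of $GL_{2n}(K)$.

For $n=1$ this is a restatement of the class field theory of Parshin and K.~Kato~\cite{P,Kat}. A Galois character gives a character of $K_2(K)$, hence a central extension of $GL_2(K)$, hence an action on a one-dimensional $2$-vector space. D.V.~Osipov~\cite{O} treated sums of unramified characters: to an ordered set of Frobenius eigenvalues he attached a categorical principal series of $GL_{2n}(K)$. He studied tamely ramified characters in~\cite{O2}. Recently X.~Ma and J.~Zhu~\cite{MZ} constructed an unramified categorical principal series of $GL_n\times GL_n$. In a different direction, A.~Braverman and D.~Kazhdan~\cite{BK} constructed ordinary cuspidal representations of $PGL_2(K)$ from multiplicative characters of quadratic extensions. To our knowledge, Kapranov's correspondence has not been constructed for any irreducible Galois representation of dimension greater than one.

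In this paper we construct it in every dimension, in both directions. We start on the side of $GL_N(K)$, with an irreducible $2$-representation that has a character in the sense of N.~Ganter and Kapranov~\cite{GK}. We prove that the stabilizer of a simple object has finite index in the unit group of an algebra. After a normalization, the $2$-representation is then given by this algebra and a character of $K_2(L)$, where $L$ is an \'etale $K$-algebra. If the character is continuous, this produces a representation of the Weil group $W_K$. Our main result (theorem~\ref{main}) is that the resulting map is a bijection
$$
\left\{\begin{array}{c}\mbox{regular $2$-representations}\\ \mbox{of $GL_{2n}(K)$ of rank two}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\mbox{essentially tame $n$-dimensional}\\ \mbox{representations of $W_K$}\end{array}\right\}.
$$
The right side contains all irreducible representations if $p\nmid n$, and all semisimple representations if $p>n$, with no bound on the ramification. Cuspidal $2$-representations go to irreducible representations, and the bijection respects twists, duals, direct sums and central characters. The values of the $2$-characters are expressed through traces of the Galois representation at symbols (theorem~\ref{recip}).

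For $p\le n$ we show that some representations of $W_K$ are not reached. For these we obtain only a correspondence with virtual $2$-representations. We do not treat the global part of Kapranov's proposal.

We now describe the sections.

In \S~\ref{s2} we introduce admissible $2$-representations and determine their stabilizers (theorem~\ref{stab}).

In \S~\ref{s3} we compute the central extensions of these stabilizers. We then classify the admissible $2$-representations that satisfy a categorical Steinberg relation (theorem~\ref{class}).

In \S~\ref{s4} we construct the correspondence. In \S~\ref{weil} we carry over to $K$ the admissible pairs of R.~Howe~\cite{Ho}, in the form used by C.~Bushnell and G.~Henniart~\cite{BH1}. In \S~\ref{corr} we prove the main theorem, and in \S~\ref{law} the reciprocity law. In \S~\ref{smooth} we show that the correspondence also takes values, injectively, in the smooth abelian categories of~\cite{O}, and we locate Osipov's principal series in it.

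In \S~\ref{s5} we attach to every representation of $W_K$, for every $p$, a sequence of virtual $2$-representations that determines it. Here we use the canonical Brauer induction of R.~Boltje~\cite{Bol}, in the geometric form due to P.~Symonds~\cite{Sy}.

\section{$2$-representations with a character}\label{s2}
Throughout, $\oo_K$ is the rank one valuation ring of $K$, $t$ is its local parameter, and $G=GL_N(K)$. The topology on $K$ and on $G$ is that of the rank one valuation.

\subsection{$2$-representations and their traces}
A $2$-vector space with basis $Y$ is the category of finitely supported families $(M_y)_{y\in Y}$ of finite-dimensional complex vector spaces. The set $Y$ may be infinite. A self-equivalence permutes $Y$ and tensors the components with lines. We allow $\dz/2$-graded spaces, with the usual sign rule, because the symbol $\{x,x\}=\{x,-1\}$ need not vanish; compare~\cite{OZ}. Remark~\ref{flat} explains how to remove the grading.

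\begin{defin}
A {\em $2$-representation} $V$ of $G$ is a $G$-set $Y$ together with $\dz/2$-graded lines $\ell_{g,y}$ and associative even isomorphisms $\ell_{g,hy}\otimes\ell_{h,y}\to\ell_{gh,y}$. It is {\em irreducible} if $Y$ is a single orbit.
\end{defin}

The group acts on families of graded spaces by $(\tau(g)M)_{gy}=\ell_{g,y}\otimes M_y$. Equivalences of $2$-representations are $G$-linear equivalences compatible with tensoring by graded spaces. Tensor products, duals and induction are defined in the evident way on $Y$ and on the lines.

Let $H$ be the stabilizer of $y$. The lines $\ell_{h,y}$, $h\in H$, form a {\em graded central extension} $c$ of $H$. This is a parity homomorphism $\varepsilon:H\to\dz/2$ together with a central extension of $H$ by $\dc^*$. A transitive action groupoid is equivalent to the stabilizer of a point. Hence irreducible $2$-representations correspond to conjugacy classes of pairs $(H,c)$, as in~\cite{E,GK}. We write $V=\Ind_H^G c$. For commuting $f,g\in H$ with lifts $\hat f,\hat g$ put
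$$
\langle f,g\rangle=(-1)^{\varepsilon(f)\varepsilon(g)}\,\hat f\hat g\hat f^{-1}\hat g^{-1}\in\dc^*.
$$
This commutator is bimultiplicative, skew-symmetric and invariant under conjugation, and $\langle g,g\rangle=(-1)^{\varepsilon(g)}$. Commutators multiply under tensor product.

The {\em categorical trace}~\cite{GK} of $g\in G$ is the space of natural transformations, even and odd, from the identity to $\tau(g)$:
$$
\Tr_V(g)=\prod_{y\in Y^g}\ell_{g,y}.
$$
An element $f$ commuting with $g$ acts on it by conjugation. It takes the line at $y$ to the line at $fy$. If $fy=y$, it multiplies this line by the commutator $\langle f,g\rangle$ computed at $y$. When $Y^g$ is finite, the {\em character} $\Theta_V(f,g)$ is the trace of $f$ on $\Tr_V(g)$.

We call $g$ {\em cyclic} if $\dim K[g]=N$; its centralizer is then $K[g]^*$. It is regular semisimple if in addition $K[g]$ is \'etale.

\begin{defin}
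An irreducible $2$-representation is {\em admissible} if its stabilizers are closed, $\Tr_V(g)$ is finite-dimensional for every cyclic $g$, and $\Tr_V(g)\neq0$ for some regular semisimple $g$.
\end{defin}

This is what we mean by having a character.

\subsection{Subalgebras of maximal rank}\label{max}
A subalgebra $A\subset M_N(K)$ has {\em maximal rank} if it contains an \'etale subalgebra of dimension $N$. Over $K^{\rm sep}$ such an algebra contains, in a suitable basis, all diagonal matrices. So it is spanned by the matrix units $e_{ij}$ with $(i,j)$ in some preorder. Its quotient by the radical is a product of matrix algebras, and each of its simple modules occurs exactly once in the standard module.

Let $J$ be the radical of $A$. Galois descent and the Wedderburn--Malcev theorem give $A=A_0\oplus J$ with $A_0$ separable. By the multiplicity one statement, the commutant $L$ of $A_0$ is \'etale. Thus
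$$
L=\prod_i L_i,\qquad K^N=\bigoplus_i L_i^{r_i},\qquad A_0=\End_L(K^N)=\prod_i M_{r_i}(L_i),
$$
where the $L_i$ are finite separable extensions of $K$. The algebra $L$ is canonically the centre of $A/J$. The terms of a composition series of the $A$-module $K^N$ are sums of the spaces $L_i^{r_i}$. So, after reordering, $A$ is block upper triangular and $J$ is strictly so. We denote by $D=\prod_i L_i^{r_i}$ the diagonal subalgebra of $A_0$. It is \'etale of dimension $N$.

\subsection{The stabilizers of admissible $2$-representations}
\begin{Th}\label{stab}
The $2$-representation $\Ind_H^G c$ is admissible if and only if $H$ is an open subgroup of finite index in $A^*$ for a subalgebra $A$ of maximal rank.
\end{Th}
\begin{proof}
Suppose that it is admissible. If $g\in H$ is cyclic, then $K[g]^*$ permutes the finite set $Y^g$. Therefore
\begin{equation}\label{fi}
H\cap K[g]^*\ \mbox{ has finite index in }\ K[g]^*.
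\end{equation}
This subgroup is closed, hence open in $K[g]^*$. It is Zariski dense in the connected algebraic group of units of $K[g]$.

Let $\mathbf H$ be the Zariski closure of $H$. It is a smooth $K$-group. Choose a regular semisimple element of $H$, and let $E$ be the algebra it generates. By~\eqref{fi}, the maximal torus $\mathbf T$ of units of $E$ lies in the identity component $\mathbf H^\circ$.

We first show that $\mathbf H$ is connected. Over an algebraic closure, the maximal tori of $\mathbf H^\circ$ are conjugate. So every component of $\mathbf H$ contains a coset $w\mathbf T$ of monomial matrices. A general element of $w\mathbf T$ is a direct sum of cyclic blocks with pairwise coprime characteristic polynomials $X^{d}-a$, and hence is cyclic. Being cyclic is a Zariski open condition, so the component contains a cyclic $g\in H$. By~\eqref{fi}, the units of $K[g]$ lie in $\mathbf H^\circ$. Thus the component is $\mathbf H^\circ$.

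Over an algebraic closure, $\mathbf H$ is generated by $\mathbf T$ and the root subgroups it contains, and its Lie algebra is spanned by theirs~\cite[13.20]{Bo}. We have $[1+xe_{ij},1+ye_{jk}]=1+xye_{ik}$ for distinct $i,j,k$. Hence $A=\mathop{\rm Lie}\mathbf H$ is an associative subalgebra of maximal rank, and $\mathbf H$ is its group of units. In particular $H\subset A^*$.

The span of the algebras $hEh^{-1}$, $h\in H$, is stable under $\mathbf H$. It equals $A$, because $(1+e_{ij})e_{jj}(1+e_{ij})^{-1}=e_{jj}+e_{ij}$. So for suitable $h_1,\dots,h_s\in H$ the multiplication map $\prod_k h_kE^*h_k^{-1}\to A^*$ is a submersion at the identity. By the implicit function theorem, $H$ is open in $A^*$.

In particular $H$ contains a generator of the algebra $D$. By~\eqref{fi}, $H\cap D^*$ has finite index in $D^*$. Let $e\neq e'$ be primitive idempotents of $D$. The elements $x\in eAe'$ with $1+x\in H$ form an open additive subgroup. Some power $1+(t^m-1)e$, $m>0$, of the element $1+(t-1)e$ lies in $H$. Conjugation by it shows that this subgroup is stable under multiplication by $t^{\pm m}$. So it is all of $eAe'$. The groups $1+eAe'$ are normalized by $D^*$, and together with $D^*$ they generate $A^*$. Hence $H$ has finite index in $A^*$.

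Conversely, let $H$ be open of finite index in $A^*$. It is closed and contains a generator of $D$. It remains to check that a cyclic $g$ has finitely many fixed points on $G/A^*$. Over $K^{\rm sep}$ the algebra $A$ is the joint stabilizer of the subspaces $U_j=Av_j$, where $v_1,\dots,v_N$ is the basis from \S~\ref{max}. A coset $xA^*$ is determined by the subspaces $xU_j$, and it is fixed only if they are all $g$-stable. A cyclic operator has finitely many stable subspaces.
\end{proof}

\section{Central extensions and the Steinberg relation}\label{s3}
\subsection{Central extensions of the group $A^*$}
We write $K_2$ additively. Let $F$ be an infinite field. We recall from~\cite[\S~2.2]{O} the central extension $\widehat{GL_r(F)}$ of $GL_r(F)$ by $K_2(F)$. It is the restriction of $St(F)\rtimes F^*\to GL(F)$, where $F^*$ sits in the upper left corner. For $r\ge2$ it gives a decomposition
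\begin{equation}\label{h2}
H^2(GL_r(F),\dc^*)=H^2(F^*,\dc^*)\oplus\Hom(K_2(F),\dc^*).
\end{equation}
The first component of a class is its restriction to $F^*$. The second is determined by its restriction to $SL_2(F)$.

For commuting $f,g\in GL_r(F)$, let $f\star g\in K_2(F)$ be the commutator of lifts of $\diag(f,f^{-1},1)$ and $\diag(g,1,g^{-1})$ to $St(F)$. This is the image of the symbol $\{f,g\}$ under the map $K_2(F[f,g])\to K_2(M_r(F))=K_2(F)$. Therefore (see~\cite[\S\S~8, 9, 14]{Mi})
\begin{equation}\label{star}
(1-g)\star g=0,\qquad f\star g=\Nm_{E/F}\{f,g\}.
\end{equation}
The first equality holds when $1-g$ is invertible. The second holds when $f$ and $g$ lie in an \'etale subalgebra $E$ of dimension $r$.

The commutator of lifts of $f$ and $g$ to $\widehat{GL_r(F)}$ is
\begin{equation}\label{hat}
[f,g]=f\star g-\{\det f,\det g\}.
\end{equation}
Indeed, $[\diag(f,1),\diag(1,g)]$ is bimultiplicative on $GL_r(F)\times GL_r(F)$. So it has the form $b(\det f,\det g)$, where $b$ does not depend on $r$. Expanding $f\star g$ into four terms gives $f\star g=[f,g]-b(\det f,\det g)$. For $r=1$ we have $[f,g]=0$, so $b(x,y)=-\{x,y\}$.

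Now let $A$ have maximal rank. For commuting $f,g\in A^*$ we define $f\star g\in K_2(L)=\bigoplus_i K_2(L_i)$ by means of their images in $\prod_i GL_{r_i}(L_i)$.

\begin{prop}\label{ext}
\begin{enumerate}
\item We have
$$
H^2(A^*,\dc^*)=H^2(L^*,\dc^*)\oplus\bigoplus_{r_i\ge2}\Hom(K_2(L_i),\dc^*),
$$
where $L^*$ is embedded in the upper left corners of the blocks. A graded central extension of $A^*$ is determined by its commutator on $D^*$.
\item For every character $\chi$ of $K_2(L)$ there is a unique graded central extension $c_\chi$ of $A^*$ with $\langle f,g\rangle=\chi(f\star g)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\dc^*$ is divisible, $H^2(\,\cdot\,,\dc^*)=\Hom(H_2(\,\cdot\,,\dz),\dc^*)$. We use a theorem of Suslin~\cite[Th.~1.9]{Su}. Let $G_1,G_2$ be matrix groups over an infinite field, one of which contains the scalars, and let $M$ be a vector space of matrices with $G_1MG_2=M$. Then $G_1\times G_2\to\left(\begin{smallmatrix}G_1&M\\0&G_2\end{smallmatrix}\right)$ is an isomorphism on integral homology. Splitting off one block at a time, we may replace $A$ by $A_0$.

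By~\eqref{hat}, both components in~\eqref{h2} are detected by commutators of diagonal matrices. So the diagonal torus of $GL_{r_i}(L_i)$ surjects onto this group on $H_2$, and also on $H_1=L_i^*$. The K\"unneth formula gives the decomposition and shows that $D^*\to A^*$ is surjective on $H_1$ and $H_2$. The commutator on $D^*$ determines the parity there, since $\langle g,g\rangle=(-1)^{\varepsilon(g)}$. It then determines the class in $H^2(D^*,\dc^*)=\Hom(\Lambda^2D^*,\dc^*)$. This proves item~1.

For item~2, define $\varepsilon:L^*\to\dz/2$ by $(-1)^{\varepsilon(x)}=\chi\{x,-1\}$. The bicharacter $(-1)^{\varepsilon(x)\varepsilon(y)}\chi\{x,y\}$ is alternating. Hence $L^*$ has a graded central extension with commutator $\chi\{x,y\}$. Pull it back along $\det:A^*\to L^*$, and multiply by the extension obtained from $\prod_i\widehat{GL_{r_i}(L_i)}$ by applying $\chi$. Formula~\eqref{hat} gives the required commutator.
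\end{proof}

\subsection{Classification}
Theorem~\ref{stab} and proposition~\ref{ext} show that characters of $K_2(L)$ appear without any arithmetic assumption. There remains the freedom to pass to a subgroup of finite index and to twist by an extension of the abelian group $L^*$. One condition removes both.

\begin{defin}
A $2$-representation is {\em normalized} if, whenever $g$ and $1-g$ are invertible, $1-g$ acts as the identity on $\Tr_V(g)$.
\end{defin}

\begin{Th}\label{class}
The map $(A,\chi)\mapsto V(A,\chi)=\Ind_{A^*}^G c_\chi$ is a bijection from the conjugacy classes of pairs, where $A$ has maximal rank and $\chi\in\Hom(K_2(L),\dc^*)$, to the equivalence classes of normalized admissible $2$-representations of $G$.
\end{Th}
\begin{proof}
The $2$-representation $V(A,\chi)$ is admissible by theorem~\ref{stab} and normalized by~\eqref{star}. It determines the pair up to conjugacy: $A$ is the span of a stabilizer, and $\chi$ is given by the commutator on $D^*$.

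Let $\Ind_H^G c$ be normalized and admissible, with $H$ open in $A^*$. If $x\in A^*$ is close to $0$, then $1-x\in H$, and the normalization gives $x\in H$. Every unit is a quotient $(t^mx)/t^m$ of two such elements. So $H=A^*$.

Write $D=\prod_k D_k$ as a product of fields. Let $\beta$ be the commutator of $c$ on $D^*$, written additively. Then $\beta(x,1-x)=0$ whenever $x$ and $1-x$ are units. For $k\neq l$, let $B$ be the restriction of $\beta$ to $D_k^*\times D_l^*$. Varying these two coordinates and fixing the others, we get
$$
B(x,1-y)-B(1-x,y)=u(x)+v(y)\qquad(x,y\neq0,1)
$$
for some functions $u,v$. For distinct $a,a'\in D_k\setminus\{0,1\}$ put $x'=(1-a')/(a-a')$ and $x=ax'$. Then $x,x'\neq0,1$ and $1-x=a'(1-x')$. Subtracting the identities for $x$ and $x'$ shows that $B(a,1-y)-B(a',y)$ does not depend on $y$. The same then holds for $B(a'/a'',y)$, and every element of $D_k^*$ is such a ratio. A character of $D_l^*$ which is constant away from $1$ is trivial. Thus $B=0$.

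It follows that on each factor $D_k^*$ the value $\beta(x,1-x)$ is a constant $\gamma$. Replacing $x$ by $1-x$ gives $2\gamma=0$. The identity
$$
\beta(x^2,1-x^2)=2\beta(x,1-x)+2\beta(-x,1+x)
$$
gives $3\gamma=0$. So $\gamma=0$. By Matsumoto's presentation of $K_2$, the pairing $\beta$ on $D_k^*$ is given by a character of $K_2(D_k)$. Conjugation by permutation matrices shows that the $r_i$ factors of one block give the same character $\chi_i$ of $K_2(L_i)$. By proposition~\ref{ext}, $c=c_\chi$ with $\chi=(\chi_i)$.
\end{proof}

\begin{nt}\label{flat}
Suppose that all $r_i\ge2$. Let $V^\flat(A,\chi)$ be induced from the ungraded extension of $A^*$ given by $\prod_i\widehat{GL_{r_i}(L_i)}$ and $\chi$. By proposition~\ref{ext}, these are exactly the ungraded extensions that split over the corner subgroup $L^*$, and they determine $\chi$. So $V\mapsto V^\flat$ is a bijection onto a set of actions on ordinary $2$-vector spaces. This is the normalization used in~\cite{O}.
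\end{nt}

\begin{prop}\label{char}
Let $g\in G$ be regular semisimple, $E=K[g]$ and $f\in E^*$. Then
$$
\Theta_{V(A,\chi)}(f,g)=\sum_j\chi(\Nm_j\{f,g\}).
$$
Here $j$ runs over the $K$-algebra homomorphisms $L\to E$ for which $E$ has rank $r_i$ over each $L_i$, and $\Nm_j:K_2(E)\to K_2(L)$ is the norm.
\end{prop}
\begin{proof}
Let first $A=A_0$. Then $G/A^*$ is the set of homomorphisms $j:L\to M_N(K)$ for which $K^N$ has rank $r_i$ over each $L_i$. The element $g$ fixes $j$ exactly when $j(L)\subset E$, and then $f$ fixes $j$ too. The formula follows from~\eqref{star}.

In general we check that $G/A_0^*\to G/A^*$ is bijective on fixed points of $g$. It suffices to examine the fibre over the base point, with $g\in A^*$. By Malcev's theorem we may assume that $E\subset A_0$. The fibre is then $1+J$, on which $g$ acts by conjugation. Its fixed set is $(1+J)\cap E=\{1\}$.
\end{proof}

We call $V(A,\chi)$ {\em cuspidal} if it is not induced from a proper parabolic subgroup. This means that $K^N$ is a simple $A$-module, that is, $L$ is a field. Equivalently, $A^*$ is transitive on nonzero vectors. So, as in the one-dimensional theory, the restriction of a cuspidal $2$-representation to the mirabolic subgroup is irreducible.

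\section{The Langlands correspondence for two-dimensional local fields}\label{s4}
\subsection{Representations of the Weil group}\label{weil}
The {\em Weil group} $W=W_K$ is the preimage of $\dz$ under the map $\Gal(K^{\rm sep}/K)\to\hat{\dz}$ given by the last residue field. Let $I$ be the kernel of this map. The field $K$ is henselian for its rank two valuation. Hence $I$ has a unique Sylow pro-$p$-subgroup $P$, and $I/P$ is abelian~\cite[Ch.~II, \S~9]{N}. A finite separable extension $L/K$ is {\em tame} if $P\subset W_L$. An extension $L/L'$ is {\em unramified} if $I\cap W_{L'}\subset W_L$.

Representations of $W$ are complex, finite-dimensional, semisimple and trivial on an open subgroup of $I$. In an irreducible one, some power of a Frobenius lift is central and so acts by a scalar. It is therefore an unramified twist of a representation with finite image. Following~\cite{BH1}, we call $\rho$ {\em essentially tame} if $\rho|_P$ is a sum of characters. These characters need not be trivial.

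We use local class field theory~\cite{Kat,P}, \cite[Part~I, \S\S~5, 7, 10]{FK} in the following form. For each finite extension $L/K$ there is a map $\rec_L:K_2(L)\to W_L^{\rm ab}$, and a character of $W_L$ is determined by its composite with $\rec_L$. These maps are compatible with isomorphisms of fields. They carry the norm on $K_2$ to the inclusion of Weil groups, and extension of scalars to the transfer. We identify characters of $W_L$ with the resulting characters of $K_2(L)$, which we call {\em continuous}\footnote{By the existence theorem, they are the unramified twists of the finite order characters that are continuous for the standard topology on $K_2(L)$; see~\cite[Part~I, \S~10]{FK}.}.

\begin{defin}
Let $L/K$ be a tame field extension and $\chi$ a continuous character of $K_2(L)$. The pair $(L,\chi)$ is {\em regular} if the following hold for every field $K\subset L'\subset L$ and every continuous character $\chi'$ of $K_2(L')$.
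\begin{enumerate}
\item If $\chi=\chi'\circ\Nm_{L/L'}$, then $L'=L$.
\item If $\chi^m=\chi'\circ\Nm_{L/L'}$ with $p\nmid m$, then $L/L'$ is unramified.
\end{enumerate}
\end{defin}

These are Howe's conditions~\cite{Ho}, with $K_2$ in place of $K_1$.

\begin{prop}\label{howe}
The map $(L,\chi)\mapsto\Ind_{W_L}^W\chi$ is a bijection from the isomorphism classes of regular pairs to those of essentially tame irreducible representations. Every irreducible representation of dimension prime to $p$ is essentially tame.
\end{prop}
\begin{proof}
Let $W'\subset W$ be open of finite index, and put $I'=I\cap W'$. Since $W'/I'\simeq\dz$, a $W'$-invariant character of $I'$ extends to $W'$, and so does each of its extensions to an intermediate subgroup. If $P\subset W'$, then a $W'$-invariant character $\psi$ of $P$ also extends to $W'$. Indeed, the Sylow $p$-subgroup of $I'/\ker\psi$ is central, hence a direct factor. So $\psi$ has a unique extension of $p$-power order to $I'$, and this extension is $W'$-invariant.

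Let $L/K$ be tame. Let $W_1$ be the stabilizer of $\chi|_P$ in $W$, and put $I_1=I\cap W_1$. We claim that $(L,\chi)$ is regular if and only if
\begin{equation}\label{cl}
I_1\subset W_L,\quad\mbox{and $W_L$ is the stabilizer of $\chi|_{I_1}$ in $W_1$.}
\end{equation}
If $\chi^m$ extends to $W_{L'}$ and $p\nmid m$, then $W_{L'}\subset W_1$. So~\eqref{cl} implies both conditions of regularity. Conversely, extend $\chi|_P$ to a character $\tilde\psi$ of $W_1$. For some $m$ prime to $p$ the character $(\chi\tilde\psi^{-1})^m$ is unramified, so $\chi^m$ extends to $W_1$. The second condition gives $I_1\subset W_L$. Then $\chi$ extends to the stabilizer of $\chi|_{I_1}$ in $W_1$, and the first condition gives the rest of~\eqref{cl}.

Let $\rho$ be irreducible and essentially tame. Choose a character $\psi$ in $\rho|_P$, with stabilizer $W_1$. By Clifford theory, $\rho$ is induced from the irreducible representation of $W_1$ on the $\psi$-isotypic part. After a twist by $\tilde\psi^{-1}$ this part is trivial on $P$, so its restriction to $I_1$ is a sum of characters. Choose one of them, with stabilizer $W_L$ in $W_1$. Its isotypic part is an irreducible representation of $W_L$ on which $I_1$ acts by scalars. It is a character $\chi$, because $W_L/I_1$ is cyclic. The pair $(L,\chi)$ satisfies~\eqref{cl} and induces $\rho$, and both choices are unique up to conjugation. Conversely, Clifford theory applied twice shows that a pair satisfying~\eqref{cl} induces an irreducible representation, from which it is recovered in this way.

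Finally, if $\rho$ is irreducible, the constituents of $\rho|_P$ have a common dimension. It is a power of $p$ dividing $\dim\rho$.
\end{proof}

\subsection{The correspondence}\label{corr}
We say that $V(A,\chi)$ has {\em rank} $r$ if all $r_i$ equal $r$. Let $\Pi_{n,r}$ be the set of classes of normalized admissible $2$-representations of $GL_{rn}(K)$ of rank $r$ whose characters $\chi_i$ are continuous. Kapranov's case is $r=2$, but the arguments do not depend on $r$. By theorem~\ref{class}, each $V\in\Pi_{n,r}$ has a well-defined {\em parameter}
$$
\rho(V)=\bigoplus_i\Ind_{W_{L_i}}^W\chi_i,\qquad\dim\rho(V)=n.
$$
We call $V$ {\em regular} if $A$ is semisimple and all the pairs $(L_i,\chi_i)$ are regular. For a character $\eta$ of $W$, we denote by $V_\eta$ the one-dimensional $2$-representation $V(M_N(K),\eta)$.

\begin{Th}\label{main}
Let $K$ be any two-dimensional local field, and let $n,r\ge1$.
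\begin{enumerate}
\item The map $V\mapsto\rho(V)$ is a bijection from the regular elements of $\Pi_{n,r}$ to the classes of essentially tame $n$-dimensional representations of $W$. Under it, $V$ is cuspidal if and only if $\rho(V)$ is irreducible. If $p\nmid n$, all irreducible representations of dimension $n$ occur. If $p>n$, all representations of dimension $n$ occur.
\item The inverse map $\LC$ has the following properties.
\begin{enumerate}
\item For a character $\eta$ we have $\LC(\eta)=V_\eta$ and $\LC(\rho\otimes\eta)=\LC(\rho)\otimes V_\eta$.
\item $\LC(\rho^\vee)=\LC(\rho)^\vee$.
\item $\LC(\rho\oplus\rho')$ is induced from the $2$-representation $\LC(\rho)\boxtimes\LC(\rho')$ of the Levi subgroup.
\item If $r$ is even, the commutator of scalar matrices $z,w\in K^*$ in $\LC(\rho)$ is $\det\rho(\rec_K\{z,w\})^r$.
\end{enumerate}
\item On the whole set $\Pi_{n,r}$ the map $V\mapsto\rho(V)$ has finite fibres. It reaches all $n$-dimensional representations if and only if $p>n$.
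\end{enumerate}
\end{Th}
\begin{proof}
A pair $(A,\chi)$ of rank $r$ with $A$ semisimple is determined up to conjugacy by the unordered family of isomorphism classes of the pairs $(L_i,\chi_i)$. Every family with $\sum_i[L_i:K]=n$ occurs. So item~1 follows from theorem~\ref{class} and proposition~\ref{howe}, as does item~2(c).

By~\eqref{star}, the restriction of $c_\eta$ from $G$ to $A^*$ has commutator $\eta(\Nm_{D/K}\{f,g\})$ on $D^*$. By proposition~\ref{ext}, it is the extension attached to $\eta\circ\Nm_{L/K}$. Hence
$$
V(A,\chi)\otimes V_\eta=V(A,\chi\cdot(\eta\circ\Nm_{L/K})),\qquad V(A,\chi)^\vee=V(A,\chi^{-1}).
$$
Both operations preserve regularity. This proves 2(a) and 2(b). For scalars we have $\langle z,w\rangle=\prod_i\chi_i\{z,w\}^r$. The composite of $\chi_i$ with the transfer differs from $\det\Ind\chi_i$ by the sign of the permutation representation on $W/W_{L_i}$. The sign disappears for even $r$, which proves 2(d).

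Fix $\rho$. If $\rho(V)=\rho$, then each $W_{L_i}$ has index at most $n$ and contains $\ker\rho$. The group $W/\ker\rho$ is finitely generated, so there are finitely many such subgroups. The character $\chi_i$ occurs in $\rho|_{W_{L_i}}$. A given $A_0$ lies in finitely many algebras $A$, by \S~\ref{max}. So the fibre is finite.

Let $p\le n$. The Weil group of the residue field of $K$ has an irreducible representation $\sigma$ of dimension $p$, with finite image, which is not induced from a character (see~\cite{Ko,BH2}). We inflate it to $W$, where it has the same properties. Let $\eta$ be an unramified character of infinite order. A representation $\Ind\chi_i$ is an unramified twist of one with finite image, so it cannot contain both $\sigma$ and $\eta$. Hence $\sigma\oplus\eta^{\oplus(n-p)}$ is not a parameter.
\end{proof}

\begin{nt}
For $r=2$ the map $\rho\mapsto\LC(\rho)^\flat$ takes values in actions on ordinary $2$-vector spaces. For $n=1$ it is the abelian correspondence of~\cite{K} and~\cite[\S~2]{O}. With this normalization the twisting formula in 2(a) holds only up to an extension pulled back from $L^*$. This is our reason for working with the Steinberg relation.
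\end{nt}

\begin{nt}
Parameters are compatible with automorphic induction. Let $K'/K$ be separable of degree $d$, and let $V$ belong to $\Pi_{n,r}$ for the field $K'$. Its induction from $GL_{rn}(K')$ to $GL_{rnd}(K)$ is given by the same pair $(A,\chi)$. So it has parameter $\Ind_{W_{K'}}^W\rho(V)$.
\end{nt}

\subsection{A non-abelian reciprocity law}\label{law}
For a finite separable extension $L/K$, let $\rho^{(L)}$ be the sum of the one-dimensional subrepresentations of $\rho|_{W_L}$. The group $K_2(L)$ acts on it through $\rec_L$.

\begin{Th}\label{recip}
Let $\rho$ be irreducible of dimension $n$. Let $g\in GL_{rn}(K)$ be regular semisimple, $E=K[g]$ and $f\in E^*$. Then
$$
\sum_{V\in\Pi_{n,r},\ \rho(V)=\rho}\Theta_V(f,g)=\sum_{L\subset E}\tr\big(\rec_L\Nm_{E/L}\{f,g\}\ \big|\ \rho^{(L)}\big),
$$
where $L$ runs over the subfields of $E$ of degree $n$ over $K$.
\end{Th}
\begin{proof}
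Let $[L:K]=n$. By Frobenius reciprocity, a character $\theta$ occurs in $\rho|_{W_L}$ if and only if $\Ind\theta\simeq\rho$, and then it occurs once. So the right side is the sum of $\theta(\Nm_{E/L}\{f,g\})$ over the pairs $(L\subset E,\theta)$ that induce $\rho$.

The elements $V$ on the left correspond to the isomorphism classes of pairs $(L_0,\chi)$ that induce $\rho$. By proposition~\ref{char}, the left side is a sum of the same terms over these classes and over the embeddings $L_0\to E$. By Mackey's irreducibility criterion, $(L_0,\chi)$ has no nontrivial automorphism. Hence each pair $(L\subset E,\theta)$ arises exactly once.
\end{proof}

For $r=1$ and $E$ a field, the right side is simply the trace of the symbol $\{f,g\}$ on $\rho^{(E)}$.

\subsection{Smooth categories and the unramified principal series}\label{smooth}
Put $C_m=1+t^mM_N(\oo_K)$. In~\cite{O}, an action of $G$ on a $\dc$-linear abelian category is called smooth if every morphism underlies a morphism of $C_m$-equivariant objects for some $m$.

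Let $r\ge2$ and $V\in\Pi_{n,r}$. The lines of $V^\flat$ define an action of $G$ on the category $\BB$ of all families $(M_y)_{y\in Y}$ of finite-dimensional vector spaces, with arbitrary support. Let $\VV(V)$ be the direct $2$-limit of the categories $\BB^{C_m}$ of equivariant objects. It is abelian, because the transition functors are exact. The group $G$ acts on it, because every conjugate of $C_m$ contains some $C_k$. This action is smooth by construction.

\begin{Th}\label{sm}
\begin{enumerate}
\item Let $V,V'\in\Pi_{n,r}$, $r\ge2$. The categories $\VV(V)$ and $\VV(V')$ are $G$-equivalent only if $V=V'$.
\item Let $A\subset M_{2n}(K)$ consist of all block upper triangular matrices with $2\times2$ blocks. Let $\chi_i$ be unramified, with value $q^{-a_i}$ on Frobenius, where $q$ is the order of the last residue field. Then $\VV(V(A,\chi))$ is the principal series $\VV_{a_1,\dots,a_n}$ of~\cite[\S~4.3]{O}.
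\end{enumerate}
\end{Th}
\begin{proof}
We first show that the extension of $A^*$ defining $V^\flat$ is a topological extension by the discrete group $\dc^*$. The character $\chi_i$ kills $\{x,y\}$ for all $x$ in some neighbourhood of $1$ and all $y$. This is clear for an unramified character. For a character of finite order it follows from the projection formula, because the norms from the corresponding cyclic extension form an open subgroup of $L_i^*$.

By a theorem of Matsumoto (\cite[\S~8]{Ma}; see also~\cite[\S~11]{Mi}), a continuous Steinberg symbol $s$ with $s(x,1-xy)\to1$ as $x,y\to0$ defines a topological central extension of $SL_{r+1}$. We apply this to $\chi_i$. Pull the extension back along $g\mapsto\diag(g,\det g^{-1})$, and multiply by the locally constant cocycle $\chi_i\{\det f,\det g\}^{-1}$. The result has the commutator given by~\eqref{hat}. By proposition~\ref{ext} it is the required extension of $GL_r(L_i)$. Consequently our extension has a continuous splitting over $A^*\cap C_m$ for large $m$. Near $1$ this splitting is unique, and hence invariant under conjugation.

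Let $\Phi:\VV(V')\to\VV(V)$ be a $G$-equivalence, and let $y'\in Y'$ have stabilizer $A'^*$. For large $m$ the splitting defines a $C_m$-equivariant object $E_m$ supported on $C_my'$, with fibre $\dc$ at $y'$. Let $h\in A'^*$, and let $\hat h$ be a lift of $h$. For $k$ large compared with $m$, there is a unique $C_k$-equivariant morphism
$$
\iota(\hat h):E_k\to\tau(h)E_m
$$
which is tensoring by $\hat h$ at $y'$. It is a split monomorphism. These morphisms compose according to the multiplication of lifts. In particular, $\iota(1)$ makes $E_{m+1}$ a direct summand of $E_m$.

The object $F_m=\Phi(E_m)$ is $C_m$-equivariant, and its invariant endomorphisms are scalars. The projection onto a $C_m$-orbit in $Y$ is such an endomorphism, so the support of $F_m$ is one orbit. These orbits decrease. Since $G$ is complete, they have a common point $y$. The nonzero spaces $(F_m)_y$ decrease as well, and so they stabilize at a finite-dimensional space $U\neq0$.

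Applying $\Phi$ to $\iota(\hat h)$ gives $y\in hC_my$ for all $m$. The stabilizer of $y$ is closed, so $hy=y$. Thus $A'$ lies in a conjugate of $A$. By symmetry their dimensions agree, and we may assume that $A'=A$ and that $A^*$ is the stabilizer of $y$.

At $y$ the morphisms $\Phi(\iota(\hat h))$ give isomorphisms $U\to\ell_{h,y}\otimes U$, which are linear and multiplicative in $\hat h$. So $U$ is a projective representation of $A^*$ whose class is the quotient of the two extensions. We restrict it to $SL_2(L_i)$ and take an irreducible subspace. By Borel and Tits~\cite[Th.~10.3]{BT}, an irreducible finite-dimensional projective representation of $SL_2$ of an infinite field is a tensor product of rational ones, twisted by field embeddings. So it lifts to a linear representation. The two extensions therefore agree on $SL_2(L_i)$, and $\chi_i=\chi_i'$. This proves item~1.

In~\cite{O}, the $m$-th term of the limit consists of the $A^*$-equivariant families on $G/C_m$. Here $A^*$ acts through the extension which defines $V^\flat$, by~\cite[Prop.~3]{O}. These are the $(A^*\times C_m)$-equivariant families on $G$. Taking $A^*$-equivariant objects first identifies them with $\BB^{C_m}$, compatibly with right translations. This proves item~2.
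\end{proof}

\begin{nt}
For distinct $q^{-a_i}$, theorem~\ref{sm} shows that $\VV_{a_1,\dots,a_n}$ depends on the order of the $a_i$. This is why item~2(c) of theorem~\ref{main} uses the Levi subgroup. By proposition~\ref{char}, the $2$-representations $V(A,\chi)$ for all the orders have the same character as $\LC(\bigoplus_i\chi_i)$ at regular semisimple elements. They also have the same parameter.
\end{nt}

\section{Arbitrary representations of the Weil group}\label{s5}
Let $\RR_N$ be the free abelian group on the classes $V(A,\chi)$ for $GL_N(K)$ with $A$ semisimple and $\chi$ continuous. We put $\RR_0=\dz$. Induction from Levi subgroups makes $\bigoplus_N\RR_N$ a graded ring. By theorem~\ref{class}, it is the polynomial ring on the cuspidal classes $V_r(L,\chi)=V(\End_L(L^r),\chi)$, $r\ge1$. Characters extend linearly to $\RR_N$.

\begin{Th}
To every representation $\rho$ of $W$ one can canonically attach a series $Z(\rho)=1+\sum_{N\ge1}Z_N(\rho)$, with $Z_N(\rho)\in\RR_N$, so that the following hold.
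\begin{enumerate}
\item We have $Z(\rho\oplus\rho')=Z(\rho)Z(\rho')$, and $Z(\rho)$ determines $\rho$.
\item Let $g\in GL_N(K)$ be regular semisimple. Write $K[g]=\prod_kE_k$ as a product of fields, and let $f\in K[g]^*$. Then
$$
\Theta_{Z_N(\rho)}(f,g)=\prod_k\tr\big(\rec_{E_k}\{f_k,g_k\}\ \big|\ \rho^{(E_k)}\big).
$$
\item If $\rho$ is irreducible of dimension $n$, then $Z_N(\rho)=0$ for $0<N<n$, and $Z_n(\rho)$ is the sum of the elements of $\Pi_{n,1}$ with parameter $\rho$.
\end{enumerate}
\end{Th}
\begin{proof}
We say that a series with constant term $1$ has kernel $\varphi$ if its character is $\prod_k\varphi(E_k,f_k,g_k)$ in every degree. By proposition~\ref{char}, the series $Z(L,\chi)=1+\sum_{r\ge1}V_r(L,\chi)$ has kernel
$$
\varphi(E,f,g)=\sum_{j:L\to E}\chi(\Nm_j\{f,g\}).
$$
By the same proposition, the character of a product of two series is the sum, over all ways of distributing the fields $E_k$ between the factors, of the products of their characters. So kernels add under multiplication. By induction on the degree, they change sign under inversion.

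We define $Z(\rho)$ for irreducible $\rho$ and extend it multiplicatively. The group $W$ acts on the projective space $\mathbb P(\rho)$ through a finite quotient. Choose an invariant finite triangulation in which the stabilizer $W_{L_\sigma}$ of each simplex $\sigma$ fixes $\sigma$ pointwise. Since $\sigma$ is connected, this stabilizer acts on all the lines in $\sigma$ by one character $\chi_\sigma$. Put
$$
Z(\rho)=\prod_{\sigma\bmod W}Z(L_\sigma,\chi_\sigma)^{(-1)^{\dim\sigma}}.
$$
The total exponent of $Z(L,\chi)$ is the compactly supported Euler characteristic of the space of orbits of lines of type $(L,\chi)$. So it does not depend on the triangulation. These exponents are the coefficients of canonical Brauer induction~\cite{Bol,Sy}.

Let $E/K$ be a finite separable field extension and $\theta$ a character of $W_E$. The embeddings $j:L_\sigma\to E$ with $\chi_\sigma\circ\Nm_j=\theta$ correspond to the simplices in the orbit of $\sigma$ that lie in the projectivized $\theta$-eigenspace of $W_E$. The Euler characteristic of this projective space is the dimension of the eigenspace. Hence
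\begin{equation}\label{euler}
\sum_{\sigma\bmod W}(-1)^{\dim\sigma}\,\#\{j:L_\sigma\to E\mid\chi_\sigma\circ\Nm_j=\theta\}=\dim\Hom_{W_E}(\theta,\rho).
\end{equation}
Multiplying by $\theta\{f,g\}$ and summing over $\theta$, we obtain item~2.

For any $\rho$, the exponent of $Z(L,\chi)$ is the coefficient of the generator $V_1(L,\chi)$ in $Z(\rho)$. By~\eqref{euler}, $Z(\rho)$ thus determines all the numbers $\dim\Hom_W(\Ind\theta,\rho)$. By Brauer's theorem, every irreducible representation is an integral combination of the representations $\Ind\theta$. So these numbers determine $\rho$, which proves item~1.

Let $\rho$ be irreducible of dimension $n$. It occurs in each $\Ind\chi_\sigma$, so $[L_\sigma:K]\ge n$. Equality holds exactly when $\Ind\chi_\sigma\simeq\rho$. In that case the eigenspace of $\chi_\sigma$ is a line, and $\sigma$ is a vertex. Each class of pairs inducing $\rho$ gives one orbit of such vertices. This proves item~3.
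\end{proof}

For a representation that is not a sum of monomial ones, theorem~\ref{class} leaves no admissible normalized $2$-representation with that parameter. Whether it has a natural counterpart among actions of $GL_{2n}(K)$ on non-semisimple categories remains open.

\end{document}
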